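\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,framed,tikz}
\usepackage[shortlabels]{enumitem}
\tikzset{dot/.style={circle,fill,minimum size=5pt,inner sep=0pt}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{open}[theorem]{Problem}

\newcommand{\Col}{\textup{\textsc{Colouring}}}
\newcommand{\kCol}[1]{\textup{\textsc{#1-Colouring}}}
\newcommand{\TDM}{\textup{\textsc{3-Dimensional Matching}}}
\newcommand{\CM}{\textup{\textsc{Accepting NNCCM}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\XNLP}{\ensuremath{\mathsf{XNLP}}}
\newcommand{\W}[1]{\ensuremath{\mathsf{W}[#1]}}

\title{Colouring AT-Free Graphs Is NP-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
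\maketitle

\begin{abstract}
A graph is AT-free if it has no asteroidal triple, i.e., no three pairwise non-adjacent vertices every two of which are joined by a path that avoids the neighbourhood of the third. In 1997, Broersma, Kloks, Kratsch and M\"uller asked for the complexity of \Col{} on AT-free graphs. The strongest result so far is an algorithm of Kratsch and M\"uller that decides $k$-colourability in time $n^{O(k)}$. We answer the question and also rule out fixed-parameter tractability:
\begin{itemize}
\item \Col{} is \NP-complete for AT-free graphs, even if the vertex set is the union of three cliques. For these graphs the chromatic number is also \NP-hard to approximate within some constant factor larger than~$1$.
\item When parameterized by the number of colours~$k$, \Col{} for AT-free graphs is \XNLP-hard, and hence \W{t}-hard for every $t\geq 1$. So the exponent of the running time has to depend on~$k$, unless $\mathsf{FPT}=\W{1}$.
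\end{itemize}
Our approach resembles work of Paulusma, Rauch and van Leeuwen on probe graphs, in which a graph~$G$ is analysed through a set~$F$ of missing edges such that $G+F$ is well structured. We identify a way of placing~$F$ that lets a colouring of~$G$ make binary choices, while no asteroidal triple of~$G$ can contain both ends of an edge of~$F$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{$k$-colouring} of a graph is a partition of its vertex set into at most $k$ independent sets, the \emph{colour classes}. The problem \Col{} takes a graph~$G$ and an integer~$k$ and asks whether $G$ has a $k$-colouring; for a constant~$k$ we write \kCol{$k$}. As \Col{} is \NP-complete~\cite{GJ79}, it has been studied extensively on hereditary graph classes, and its complexity is known for most of the classical ones; see the surveys~\cite{GJPS17,Pa16}. In this paper we deal with a long-standing exception. We first introduce this class and then the point of view that we take on it.

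\paragraph*{AT-Free Graphs}
An \emph{asteroidal triple} of a graph is an independent set of three vertices, every two of which are joined by a path that contains no neighbour of the third. A graph without an asteroidal triple is \emph{AT-free}. The notion is due to Lekkerkerker and Boland~\cite{LB62}, who proved that the interval graphs are exactly the chordal AT-free graphs. Corneil, Olariu and Stewart~\cite{COS97} showed that all AT-free graphs have a linear structure. This structure has led to polynomial-time algorithms for \textsc{Independent Set}~\cite{BKKM99}, \textsc{Dominating Set}~\cite{Kr00} and \textsc{Feedback Vertex Set}~\cite{KMT08}.

The two standard sources of AT-free graphs are the cocomparability graphs and the $3P_1$-free graphs, that is, the graphs with no independent set of size~$3$. On both classes \Col{} reduces to a matching problem. In 1997, Broersma, Kloks, Kratsch and M\"uller~\cite{BKKM99} raised the following question (see also~\cite{KM12,Pa16,St12}):

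\medskip
\noindent
\textit{What is the computational complexity of \Col{} for AT-free graphs?}

\paragraph*{Hidden Edges}
Let $\mathcal G$ be a graph class. A graph~$G$ is a \emph{probe} graph of~$\mathcal G$ if $G+F\in\mathcal G$ for some set~$F$ of new edges whose ends all lie in one independent set of~$G$. Paulusma, Rauch and van Leeuwen~\cite{PRL25} studied colouring in this model. Their arguments read off the structure of~$G$ from that of $G+F$, using the fact that $F$ can only occur in a restricted place. In this way they solved \kCol{$3$} in polynomial time for probe $P_5$-free graphs when the independent set is given. They also showed that hiding edges can destroy tractability. Using a gadget of Blanch\'e et al.~\cite{BDJP19}, they proved that \Col{} is \NP-complete for probe $3P_1$-free graphs: what is a matching problem in $G+F$ becomes an exact cover problem in~$G$.

\paragraph*{Our Focus}
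As in the last result, our hard graphs arise from easy AT-free graphs by hiding edges. The graphs in~\cite{PRL25} do not serve our purpose, as in general they have asteroidal triples inside the independent set that carries~$F$. We also consider a pair $(G,G+F)$, but with a different restriction on~$F$. Our hidden edges form short paths, placed in such a way that they cannot be part of an asteroidal triple.

\subsection*{Related Work}

Previous progress on the question concerns a fixed number of colours. Stacho~\cite{St12} gave a polynomial-time algorithm for \kCol{$3$} on AT-free graphs. Kratsch and M\"uller~\cite{KM12} did the same for every~$k$, and also for graphs of bounded asteroidal number. For AT-free graphs their result reads as follows.

\begin{theorem}[\cite{KM12}]\label{thm:km}
For every $k\geq 1$, \kCol{$k$} can be solved in time $O(n^{8k+2})$ for $n$-vertex AT-free graphs.
\end{theorem}

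On the negative side, \textsc{Clique} and \textsc{Partition into Cliques} are \NP-complete for AT-free graphs~\cite{BKKM99}, and \textsc{Precolouring Extension} is \NP-complete even for unit interval graphs~\cite{Ma06}. The usual way of eliminating a precolouring is to attach a clique with one vertex for each colour. This does not preserve AT-freeness, so the latter result does not carry over to \Col{}. It is also known that \Col{} is \NP-complete for $4P_1$-free graphs~\cite{KKTW01}, but these may have asteroidal triples.

Rz\k{a}\.zewski~\cite{Rz26} recently proved that \Col{} parameterized by~$k$ is \W{1}-hard for $2P_2$-free graphs, another class on which \kCol{$k$} is polynomial-time solvable for every~$k$. That class neither contains nor is contained in the class of AT-free graphs.

\subsection*{Our Results}

Our main result, proven in Section~\ref{sec:np}, answers the question of Broersma et al. We write $\chi(G)$ for the chromatic number of~$G$.

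\begin{theorem}\label{thm:np}
\Col{} is \NP-complete for AT-free graphs whose vertex set is the union of three cliques. Moreover, there is a constant $\varepsilon>0$ such that, given such a graph~$G$ and an integer~$k$, it is \NP-hard to distinguish between $\chi(G)\leq k$ and $\chi(G)>(1+\varepsilon)k$.
\end{theorem}

\noindent
The graphs in Theorem~\ref{thm:np} have independence number at most~$3$. This is best possible, since \Col{} is polynomial-time solvable for $3P_1$-free graphs.

A $k$-colourable union of three cliques has at most $3k$ vertices. Hence Theorem~\ref{thm:np} leaves room for improving Theorem~\ref{thm:km} to a running time of the form $f(k)\cdot n^{O(1)}$. Our second result, proven in Section~\ref{sec:par}, excludes this unless $\mathsf{FPT}=\W{t}$ for every $t\geq 1$.

\begin{theorem}\label{thm:par}
\Col{} for AT-free graphs, parameterized by the number of colours, is \XNLP-hard. In particular, it is \W{t}-hard for every $t\geq 1$.
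\end{theorem}

\noindent
In Section~\ref{sec:con} we derive three dichotomies from Theorem~\ref{thm:np} and state some open problems.

\paragraph*{Proof Ideas behind Our Results}
Both proofs use the same gadget, which we call a \emph{switch}. It is a clique of a host graph~$H$ that consists of two twins $a,a'$ and two vertices $b,b'$ whose closed neighbourhoods are contained in that of the twins. We obtain $G$ from~$H$ by hiding the edges $ba$, $aa'$ and $a'b'$ of every switch. A colouring of~$G$ now has a choice. It can colour $a$ and~$a'$ alike, so that $a'$ comes for free, or it can colour them differently, so that $b$ and~$b'$ both come for free. At the same time, $\{a',b\}$ is a connected component of $G-N_G[a]$, and this keeps the hidden edges out of all asteroidal triples.

For Theorem~\ref{thm:np} the host is the union of two cliques, as in~\cite{PRL25}. Every independent set of size~$3$ in~$G$ then contains a hidden edge, so $G$ is AT-free. Each switch decides whether one triple is used in a 3-dimensional matching.

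For Theorem~\ref{thm:par} the host is a cocomparability graph. We arrange the switches in long \emph{tracks}. A track needs four colours everywhere and a fifth colour in one place, which may be chosen freely. The tracks overlap in such a way that a spare colour can only be passed on to a place at least as far along the next track. Thus each spare colour acts as a non-decreasing counter, and $9m$ colours suffice to simulate a machine with $m$ such counters.

\section{Preliminaries}\label{sec:pre}

All graphs are finite and simple, and $[n]=\{1,\dots,n\}$. For a vertex~$v$ of a graph~$G$, the set $N_G[v]$ consists of $v$ and its neighbours. Two disjoint vertex sets are \emph{anticomplete} if no edge joins them. We write $\omega(G)$ for the size of a largest clique of~$G$. The graphs $G+F$ and $G-F$ are obtained by adding and deleting a set~$F$ of edges, respectively. A graph is \emph{$sP_1$-free} if it has no independent set of size~$s$, and \emph{$K_{1,s}$-free} if no vertex has $s$ pairwise non-adjacent neighbours.

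Let $\{u,v,w\}$ be an independent set of~$G$. We say that $v$ \emph{separates} $u$ and~$w$ if $u$ and~$w$ lie in different connected components of $G-N_G[v]$. So $\{u,v,w\}$ is an asteroidal triple if and only if none of its vertices separates the other two.

In a partially ordered set, a \emph{chain} is a set of pairwise comparable elements and an \emph{antichain} is a set of pairwise incomparable elements. Joining every two incomparable elements by an edge gives a \emph{cocomparability graph}. Its independent sets are the chains and its cliques are the antichains.

\begin{theorem}[Dilworth~\cite{Di50}]\label{thm:dilworth}
A finite partially ordered set can be partitioned into at most $m$ chains if and only if it has no antichain of size $m+1$. Equivalently, $\chi(H)=\omega(H)$ for every cocomparability graph~$H$.
\end{theorem}

We now define our gadget; see Figure~\ref{fig:switch} left. A \emph{switch} of a graph~$H$ is a tuple $(b,a,a',b')$ of four distinct, pairwise adjacent vertices such that
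\[
N_H[b]\cup N_H[b']\ \subseteq\ N_H[a]\ =\ N_H[a'].
\]
Its \emph{inner} vertices are $a$ and~$a'$, its \emph{outer} vertices are $b$ and~$b'$, and its \emph{hidden edges} are $ba$, $aa'$ and $a'b'$. A set~$\mathcal S$ of switches is a \emph{switch system} if no inner vertex of a switch in~$\mathcal S$ belongs to another switch in~$\mathcal S$. Outer vertices may be shared. Every hidden edge has an inner end, so it belongs to exactly one switch of the system.

A \emph{setting}~$\sigma$ of~$\mathcal S$ declares each switch to be \emph{on} or \emph{off}. The induced subgraph $H_\sigma$ of~$H$ is obtained by deleting, for every switch $(b,a,a',b')\in\mathcal S$, the vertex~$a'$ if the switch is off, and the vertices $b$ and~$b'$ if it is on.

\begin{figure}[t]
\centering
\begin{tikzpicture}
\begin{scope}[shift={(-4,0)}]
\node[dot,label=above:$a$] (a) at (-0.8,0.8) {};
\node[dot,label=above:$a'$] (aa) at (0.8,0.8) {};
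\node[dot,label=below:$b$] (b) at (-0.8,-0.8) {};
\node[dot,label=below:$b'$] (bb) at (0.8,-0.8) {};
\draw (a)--(bb)--(b)--(aa);
\draw[dashed] (b)--(a)--(aa)--(bb);
\end{scope}
\begin{scope}[shift={(2.5,0)}]
\node[dot,label=left:$x_t$] (x) at (-2.7,0) {};
\node[dot,label={[label distance=-2pt]above left:$a_t$}] (p) at (-0.7,0) {};
\node[dot,label={[label distance=-2pt]above right:$a'_t$}] (pp) at (0.7,0) {};
\node[dot,label=right:$y_t$] (y) at (2.7,0) {};
\node[dot,label=above:$z_t$] (z) at (0,1.4) {};
\node[dot,label=below:$w_t$] (w) at (0,-1.4) {};
\draw[dashed] (x)--(p)--(pp)--(y);
\foreach \v in {x,p,pp,y}{\draw[dotted,thick] (z)--(\v)--(w);}
\end{scope}
\end{tikzpicture}
\caption{Left: a switch, with its hidden edges dashed. Right: the non-adjacent pairs of~$G$ that a triple~$t$ creates in the proof of Theorem~\ref{thm:np}. Dashed lines are hidden edges, and dotted lines are pairs that are already non-adjacent in~$H$.}\label{fig:switch}
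\end{figure}

\begin{lemma}\label{lem:switch}
Let $\mathcal S$ be a switch system of a graph~$H$, let $F$ be the set of its hidden edges, and let $G=H-F$.
\begin{enumerate}[(i)]
\item No asteroidal triple of~$G$ contains both ends of an edge of~$F$.
\item $G$ has a $k$-colouring if and only if $H_\sigma$ has a $k$-colouring for some setting~$\sigma$ of~$\mathcal S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with (i). Consider an independent set of size~$3$ in~$G$ that contains both ends of a hidden edge of a switch $(b,a,a',b')$. By symmetry, we may write it as $\{a,u,w\}$ with $u\in\{a',b\}$. Let $Z=V(H)\setminus N_H[a]$. The only edges of~$F$ at~$a$ are $ab$ and $aa'$, so $G-N_G[a]$ has vertex set $Z\cup\{a',b\}$. The only edges of~$F$ at~$a'$ are $aa'$ and $a'b'$, so $a'b\in E(G)$, and hence $w\in Z$. As $N_H[a']\cup N_H[b]\subseteq N_H[a]$, the sets $\{a',b\}$ and~$Z$ are anticomplete in~$H$, and thus in~$G$. Therefore $a$ separates $u$ and~$w$.

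For (ii), first take a $k$-colouring of~$G$. Let $\sigma$ turn a switch off if its inner vertices have the same colour, and on otherwise. We must check that no edge of~$F$ that is present in~$H_\sigma$ is monochromatic. If $(b,a,a',b')$ is on, then its only hidden edge in~$H_\sigma$ is $aa'$, whose ends have different colours. If it is off, then only $ab$ can be present. In that case $a$ has the colour of~$a'$, which differs from the colour of~$b$ because $a'b\in E(G)$. So the colouring restricts to a $k$-colouring of~$H_\sigma$.

Conversely, let $\sigma$ be a setting such that $H_\sigma$ has a $k$-colouring. We define a map $g\colon V(G)\to V(H_\sigma)$ as follows. If $v\in V(H_\sigma)$, then $g(v)=v$. If $(b,a,a',b')$ is off, then $g(a')=a$. For each deleted outer vertex~$v$, we fix one switch $(b,a,a',b')$ that is on and contains~$v$, and we let $g(v)=a$ if $v=b$, and $g(v)=a'$ if $v=b'$. Since every inner vertex lies in only one switch, all these images belong to~$H_\sigma$, and two distinct vertices with the same image are the ends of a hidden edge. Moreover, $N_H[v]\subseteq N_H[g(v)]$ for every~$v$.

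Let $uv\in E(G)$. Then $uv\notin F$, so $g(u)\neq g(v)$. From $v\in N_H[u]\subseteq N_H[g(u)]$ we get $g(u)\in N_H[v]\subseteq N_H[g(v)]$. Hence $g(u)g(v)$ is an edge of~$H_\sigma$. Giving each vertex~$v$ the colour of $g(v)$ thus yields a $k$-colouring of~$G$.
\end{proof}

\section{The Proof of Theorem~\ref{thm:np}}\label{sec:np}

We reduce from the following \NP-complete problem~\cite{GJ79}. As in the classical reduction to \textsc{Partition into Triangles}~\cite{GJ79}, we use one local gadget for each triple. A \emph{matching} is a set of triples no two of which share an element.

\begin{framed}
\noindent
\TDM{}\\
\textit{Input:} Pairwise disjoint sets $X$, $Y$, $Z$ of size $q\geq 1$ and a set $T\subseteq X\times Y\times Z$.\\
\textit{Question:} Does $T$ contain a matching of size~$q$?
\end{framed}

\noindent
For the second statement of Theorem~\ref{thm:np} we need a gap version.

\begin{theorem}[Petrank~\cite{Pe94}]\label{thm:petrank}
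There are constants $\Delta$ and $\delta>0$ such that, for instances of \TDM{} in which every element is in at most $\Delta$ triples, it is \NP-hard to distinguish between those with a matching of size~$q$ and those in which every matching has size at most $(1-\delta)q$.
\end{theorem}

\noindent
\textbf{Theorem~\ref{thm:np}} (restated)\textbf{.}
\textit{\Col{} is \NP-complete for AT-free graphs whose vertex set is the union of three cliques. Moreover, there is a constant $\varepsilon>0$ such that, given such a graph~$G$ and an integer~$k$, it is \NP-hard to distinguish between $\chi(G)\leq k$ and $\chi(G)>(1+\varepsilon)k$.}

\begin{proof}
Membership in \NP{} is immediate. Let $(X,Y,Z,T)$ be an instance of \TDM{}, and write $t=(x_t,y_t,z_t)$ for $t\in T$. For each $t\in T$ we introduce three new vertices $a_t$, $a'_t$ and~$w_t$. The host graph~$H$ consists of the two cliques
\[
A=X\cup Y\cup\{a_t,a'_t : t\in T\}\qquad\text{and}\qquad B=Z\cup\{w_t : t\in T\},
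\]
together with all edges between $A$ and~$B$, except that for every $t\in T$ the set $\{x_t,a_t,a'_t,y_t\}$ is anticomplete to $\{z_t,w_t\}$.

In~$H$, the non-neighbours of~$a_t$ are exactly $z_t$ and~$w_t$, and the same holds for~$a'_t$. Both $z_t$ and~$w_t$ are also non-neighbours of $x_t$ and of~$y_t$. Hence the tuples $(x_t,a_t,a'_t,y_t)$, $t\in T$, form a switch system of~$H$. Let $F$ be the set of its hidden edges, and put
\[
G=H-F\qquad\text{and}\qquad k=q+|T|;
\]
see Figure~\ref{fig:switch} right. We can construct $G$ in polynomial time. It has $3k$ vertices, and these are partitioned into the three cliques
\[
X\cup\{a'_t : t\in T\},\qquad Y\cup\{a_t : t\in T\},\qquad B.
\]

\begin{claim}\label{clm:triples}
For every independent set~$I$ of size~$3$ in~$G$, there is a unique $t\in T$ such that $I$ consists of one of the pairs $\{x_t,a_t\}$, $\{a_t,a'_t\}$, $\{a'_t,y_t\}$ and one of the vertices $z_t$,~$w_t$.
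\end{claim}

\begin{proof}
The set~$I$ has one vertex in each of the three cliques, so it has two vertices in~$A$. As $A$ is a clique of~$H$, these are the ends of a hidden edge, which belongs to the switch of a unique triple~$t$. One of its ends is $a_t$ or~$a'_t$, and the only non-neighbours of that vertex in~$B$ are $z_t$ and~$w_t$.
\end{proof}

We call $t$ the \emph{type} of~$I$. By Claim~\ref{clm:triples}, every independent set of size~$3$ contains both ends of a hidden edge. So $G$ is AT-free by Lemma~\ref{lem:switch}~(i). The next two claims relate the colourings of~$G$ to the matchings in~$T$.

\begin{claim}\label{clm:complete}
If $T$ contains a matching of size~$q$, then $\chi(G)\leq k$.
\end{claim}

\begin{proof}
Let $M$ be such a matching. For $t\in M$ take the sets $\{x_t,a_t,z_t\}$ and $\{a'_t,y_t,w_t\}$, and for $t\in T\setminus M$ take the set $\{a_t,a'_t,w_t\}$. These $2q+(|T|-q)=k$ sets are independent and partition $V(G)$.
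\end{proof}

\begin{claim}\label{clm:sound}
If $\chi(G)\leq k+d$ for a real number $d\geq 0$, then $T$ contains a matching of size at least $q-6d$.
\end{claim}

\begin{proof}
Fix a colouring with at most $k+d$ colour classes. Each class has size at most~$3$. Let $R$ be the union of the classes of size at most~$2$. Then
\[
k+d\ \geq\ \frac{3k-|R|}{3}+\frac{|R|}{2}\ =\ k+\frac{|R|}{6},
\]
so $|R|\leq 6d$.

Let $M$ be the set of triples~$t$ such that two colour classes have type~$t$. Two such classes are disjoint. By Claim~\ref{clm:triples}, one of them contains $\{x_t,a_t\}$, the other contains $\{a'_t,y_t\}$, and together they contain both $z_t$ and~$w_t$. So for $t\in M$, each of $x_t$, $y_t$, $z_t$ lies in a class of type~$t$. As every vertex lies in only one class, $M$ is a matching.

To each $z\in Z$ that is in no triple of~$M$ we now assign a vertex of~$R$. If $z\in R$, then we assign $z$ itself. Otherwise the class of~$z$ has size~$3$, and its type~$t$ satisfies $z_t=z$, so $t\notin M$. This class does not contain~$w_t$, since $B$ is a clique. If the class of~$w_t$ had size~$3$, then by Claim~\ref{clm:triples} it would be a second class of type~$t$, contradicting $t\notin M$. Hence $w_t\in R$, and we assign $w_t$ to~$z$. As $w_t$ determines $z=z_t$, the assignment is injective. We conclude that $q-|M|\leq |R|\leq 6d$.
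\end{proof}

By Claim~\ref{clm:complete} and Claim~\ref{clm:sound} with $d=0$, the graph~$G$ has a $k$-colouring if and only if $T$ contains a matching of size~$q$. This proves the first statement.

For the second statement, we apply the construction to the instances of Theorem~\ref{thm:petrank} and let $\varepsilon=\delta/(7(\Delta+1))$. Here $|T|\leq\Delta q$, so $\varepsilon k\leq\delta q/7$. If $T$ contains a matching of size~$q$, then $\chi(G)\leq k$. If $\chi(G)\leq(1+\varepsilon)k$, then Claim~\ref{clm:sound} gives a matching of size at least $q-6\delta q/7>(1-\delta)q$. Hence $\chi(G)>(1+\varepsilon)k$ whenever every matching has size at most $(1-\delta)q$.
\end{proof}

\section{The Proof of Theorem~\ref{thm:par}}\label{sec:par}

The class \XNLP{} consists of the parameterized problems that can be solved by a non-deterministic algorithm in time $f(k)\cdot n^{O(1)}$ and space $f(k)\cdot\log n$ for a computable function~$f$. Hardness is defined by parameterized logspace reductions, and an \XNLP-hard problem is \W{t}-hard for every $t\geq 1$~\cite{BGNS24}.

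We reduce from the acceptance problem for \emph{non-deterministic non-decreasing checking counter machines}. Bodlaender, Groenland, Nederlof and Swennenhuis~\cite{BGNS24} introduced this problem and applied it, among other things, to scheduling with precedence constraints of bounded width. Such a machine has $m$ counters with values in $\{0,\dots,L\}$ and a sequence of $n$ \emph{checks}. The $r$-th check is a tuple $(i_r,i'_r,p_r,p'_r)$ with $i_r,i'_r\in[m]$ and $p_r,p'_r\in\{0,\dots,L\}$. A \emph{run} gives every counter $j\in[m]$ integer values
\[
0\leq c_1(j)\leq c_2(j)\leq\dots\leq c_n(j)\leq L.
\]
The run is \emph{accepting} if for every $r\in[n]$ we have $c_r(i_r)\neq p_r$ or $c_r(i'_r)\neq p'_r$.

\begin{framed}
\noindent
\CM{}\\
\textit{Input:} Positive integers $m$ and~$L$ and a sequence of $n$ checks, all written in unary.\\
\textit{Parameter:} $m$.\\
\textit{Question:} Is there an accepting run?
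\end{framed}

\begin{theorem}[\cite{BGNS24}]\label{thm:nnccm}
\CM{} is \XNLP-complete.
\end{theorem}

\noindent
\textbf{Theorem~\ref{thm:par}} (restated)\textbf{.}
\textit{\Col{} for AT-free graphs, parameterized by the number of colours, is \XNLP-hard. In particular, it is \W{t}-hard for every $t\geq 1$.}

\begin{proof}
Given an instance of \CM{}, we construct an AT-free graph~$G$ that has a $9m$-colouring if and only if there is an accepting run. A check with $i_r=i'_r$ and $p_r\neq p'_r$ is passed by every run and can be dropped. So we assume that $i_r=i'_r$ implies $p_r=p'_r$.

\paragraph*{Tracks and cells}
We represent the value $p\in\{0,\dots,L\}$ of counter $j\in[m]$ by the integer $\langle j,p\rangle=(j-1)(L+1)+p$. The \emph{zone} of counter~$j$ is $Z_j=\{\langle j,0\rangle,\dots,\langle j,L\rangle\}$. So $Z_1,\dots,Z_m$ are disjoint intervals of integers that follow each other in this order. Let $Z$ be their union. For $r\in[n]$, we say that $\langle i_r,p_r\rangle$ and $\langle i'_r,p'_r\rangle$ are \emph{$r$-marked}. By our assumption, each of the zones $Z_{i_r}$ and $Z_{i'_r}$ contains exactly one $r$-marked integer.

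For each $r\in\{0,\dots,n+1\}$ we create a \emph{round}~$r$, which consists of $m$ \emph{tracks} $(r,1),\dots,(r,m)$. Each track $(r,j)$ has a \emph{range} and a map $f_{r,j}$ from $\mathbb Z\cup\{-\infty,+\infty\}$ to itself:
\begin{itemize}
\item The range is $Z$ if $r\in[n]$ and $j\in\{i_r,i'_r\}$. Otherwise it is~$Z_j$.
\item We let $f_{r,j}(x)=x+1$ if $r\in[n]$, $j=i_r$ and $x$ is $r$-marked. Otherwise $f_{r,j}(x)=x$.
\end{itemize}
Every $f_{r,j}$ is non-decreasing and satisfies $f_{r,j}(x)\geq x$.

The \emph{cells} of track $(r,j)$ are the triples $(r,j,x)$, where the \emph{position}~$x$ is either in the range of the track or equal to $-\infty$ or $+\infty$. In the former case the cell is \emph{finite}. We let $(r,j,x)<(r',j',x')$ if one of the following holds:
\begin{enumerate}[(O1),leftmargin=3.5em]
\item $r'=r$, $j'=j$ and $x<x'$;
\item $r'=r+1$ and $f_{r,j}(x)\leq x'$;
\item $r'\geq r+2$.
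\end{enumerate}
This relation is irreflexive. It is also transitive. Two steps of type (O1) combine to a step of type (O1). A step of type (O1) and a step of type (O2), in either order, combine to a step of type (O2), as the maps are non-decreasing. Any other two steps increase the round by at least~$2$. So $<$ is a strict partial order. Note that the cells of one track form a chain, that cells of different tracks of the same round are incomparable, and that every antichain is contained in two consecutive rounds.

\paragraph*{Constructing $G$}
Each vertex~$v$ of~$G$ belongs to a track and \emph{covers} either one cell or two consecutive cells of that track. We denote the first and the last cell covered by~$v$ by $\lambda(v)$ and $\rho(v)$. Consider a track with range $\{\ell,\dots,h\}$, and note that $\ell<h$ as $L\geq 1$. Referring to its cells by their positions, we give this track the following vertices; see Figure~\ref{fig:track}.
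\begin{itemize}
\item For each $x\in\{\ell+1,\dots,h\}$, there are two vertices $a_x,a'_x$ that cover $x-1$ and~$x$, and two vertices $b_x,b'_x$ that cover only~$x$.
\item There are thirteen \emph{fillers}, each covering a single cell: four cover $-\infty$, three cover~$\ell$, two cover~$h$ and four cover $+\infty$.
\end{itemize}

\begin{figure}[t]
\centering
\begin{tikzpicture}[xscale=1.7,yscale=0.9]
\foreach \x/\lab in {0/{-\infty},1/{\ell},2/{\ell+1},3/{\ell+2},4/{h},5/{+\infty}}{
  \node at (\x,-0.45) {$\lab$};
}
\foreach \x in {0,...,6}{\draw[gray!50] (\x-0.5,-0.1)--(\x-0.5,3.1);}
\foreach \y in {0.15,0.3,0.45,0.6}{
  \draw[gray,very thick] (-0.3,\y)--(0.3,\y);
  \draw[gray,very thick] (4.7,\y)--(5.3,\y);
}
\foreach \y in {0.15,0.3,0.45}{\draw[gray,very thick] (0.7,\y)--(1.3,\y);}
\foreach \y in {0.15,0.3}{\draw[gray,very thick] (3.7,\y)--(4.3,\y);}
\foreach \x/\y in {2/0.8,3/1.6,4/2.4}{
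  \draw[very thick] (\x-0.3,\y)--(\x+0.3,\y);
  \draw[very thick] (\x-0.3,\y+0.15)--(\x+0.3,\y+0.15);
  \draw[very thick] (\x-1.3,\y+0.3)--(\x+0.3,\y+0.3);
  \draw[very thick] (\x-1.3,\y+0.45)--(\x+0.3,\y+0.45);
}
\end{tikzpicture}
\caption{A track with $h=\ell+3$. Columns are cells and horizontal segments are vertices. The fillers are grey, and each group of four black segments is a switch.}\label{fig:track}
\end{figure}

For any two vertices $u$ and~$v$, of the same track or not, let $u\prec v$ if $\rho(u)<\lambda(v)$. Since $\lambda(v)\leq\rho(v)$ for every~$v$, the relation $\prec$ is a strict partial order. Let $H$ be its cocomparability graph.

In each track, the vertices $a_x,a'_x,b_x,b'_x$ are pairwise incomparable. The vertices $a_x$ and~$a'_x$ are comparable with the same vertices, and each of these is also comparable with $b_x$ and~$b'_x$. Hence $S_x=(b_x,a_x,a'_x,b'_x)$ is a switch of~$H$. The switches of all tracks are pairwise disjoint, so they form a switch system. Let $F$ be the set of its hidden edges, and let $G=H-F$.

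The graph~$G$ has $O((n+2)m^2L)$ vertices. Each vertex is described by a constant number of polynomially bounded integers, and adjacency is decided by comparing these with each other and with the entries of one check. So $G$ can be computed in logarithmic space.

\begin{claim}\label{clm:atfree}
$G$ is AT-free.
\end{claim}

\begin{proof}
Suppose that $G$ has an asteroidal triple. By Lemma~\ref{lem:switch}~(i), it is also independent in~$H$, so it is a chain $u\prec v\prec w$. The vertex set of $G-N_G[v]$ is the disjoint union of
\[
D=\{s : s\prec v\},\qquad U=\{s : v\prec s\}\qquad\text{and}\qquad P=\{s : sv\in F\}.
\]
By transitivity, every vertex of~$D$ precedes every vertex of~$U$. The four vertices of a switch have the same last cell, so $\rho(s)=\rho(v)$ for every $s\in P$. Hence every vertex of~$P$ precedes every vertex of~$U$ as well. It follows that $U$ is anticomplete to $D\cup P$. As $u\in D$ and $w\in U$, the vertex~$v$ separates $u$ and~$w$, a contradiction.
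\end{proof}

\paragraph*{From colourings to chains of cells}
Let $\sigma$ be a setting. The \emph{load} of a cell under~$\sigma$ is the number of vertices of~$H_\sigma$ that cover it. The load of a set of cells is the sum of their loads. Fillers are never deleted, so every cell with position $-\infty$ or $+\infty$ has load~$4$.

\begin{claim}\label{clm:load}
For every setting~$\sigma$, the maximum load of an antichain of cells equals $\chi(H_\sigma)$.
\end{claim}

\begin{proof}
As $H_\sigma$ is a cocomparability graph, $\chi(H_\sigma)=\omega(H_\sigma)$ by Theorem~\ref{thm:dilworth}.

Let $Q$ be an antichain of cells, and let $K$ be the set of vertices of~$H_\sigma$ that cover a cell of~$Q$. No vertex covers two cells of~$Q$, so $|K|$ is the load of~$Q$. If $u,v\in K$ cover $c,c'\in Q$, respectively, then $u\prec v$ would give $c\leq\rho(u)<\lambda(v)\leq c'$, which is impossible. So $K$ is a clique.

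Conversely, let $K$ be a clique of~$H_\sigma$. By (O3), it is contained in two consecutive rounds $r$ and $r+1$. If $u,v\in K$ belong to the same track, then $\lambda(v)\leq\rho(u)$, because $u\not\prec v$ and the cells of a track form a chain. In each track of round~$r$ that meets~$K$, we choose the smallest cell of the form $\rho(u)$ with $u\in K$. In each track of round $r+1$ that meets~$K$, we choose the largest cell of the form $\lambda(v)$ with $v\in K$. Every vertex of~$K$ covers the cell chosen in its track, so the set of chosen cells has load at least~$|K|$. Two chosen cells of the same round are incomparable. A chosen cell $\rho(u)$ of round~$r$ and a chosen cell $\lambda(v)$ of round $r+1$ are incomparable too, as otherwise $u\prec v$. So the chosen cells form an antichain.
\end{proof}

\begin{claim}\label{clm:track}
Every track has the following two properties.
\begin{enumerate}[(i)]
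\item Under every setting, some finite cell of the track has load at least~$5$.
\item For every finite cell of the track, the switches of the track can be set so that this cell has load~$5$ and all other cells of the track have load~$4$.
\end{enumerate}
\end{claim}

\begin{proof}
Let the range be $\{\ell,\dots,h\}$. If $S_x$ is off, then it contributes $1$ to the load of $x-1$ and $3$ to the load of~$x$. If $S_x$ is on, then it contributes $2$ to each of them. Together with the fillers on $\ell$ and~$h$, the $h-\ell+1$ finite cells have total load $4(h-\ell)+5>4(h-\ell+1)$. This proves~(i).

For (ii), let $y$ be the position of the given cell. Turn $S_x$ off if $x\leq y$, and on if $x>y$. A finite cell~$x$ receives $3$ if $x\leq y$, and $2$ if $x>y$, from $S_x$ (or from the three fillers, if $x=\ell$). It receives a further $1$ if $x<y$, and $2$ if $x\geq y$, from $S_{x+1}$ (or from the two fillers, if $x=h$). So its load is $3+1$ if $x<y$, it is $3+2$ if $x=y$, and it is $2+2$ if $x>y$.
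\end{proof}

A \emph{selection} is a set that consists of exactly one finite cell of every track. It is \emph{good} if it can be partitioned into $m$ chains.

\begin{claim}\label{clm:selection}
$G$ has a $9m$-colouring if and only if there is a good selection.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:switch}~(ii) and Claim~\ref{clm:load}, the graph~$G$ has a $9m$-colouring if and only if there is a setting under which every antichain of cells has load at most~$9m$.

Let $\Pi$ be a good selection. By Claim~\ref{clm:track}~(ii), there is a setting under which the cells of~$\Pi$ have load~$5$ and all other cells have load~$4$. An antichain meets at most two rounds and has at most one cell in each track, so it has at most $2m$ cells. At most $m$ of these are in~$\Pi$. Hence its load is at most $4\cdot 2m+m=9m$.

Conversely, take a setting under which every antichain has load at most~$9m$. By Claim~\ref{clm:track}~(i), there is a selection~$\Pi$ all of whose cells have load at least~$5$. Suppose that $\Pi$ is not good. By Theorem~\ref{thm:dilworth}, it contains an antichain~$Q$ of size $m+1$, which lies in two consecutive rounds $r$ and $r+1$. We extend~$Q$ by the cell $(r,j,+\infty)$ for every track $(r,j)$ that $Q$ misses, and by the cell $(r+1,j,-\infty)$ for every track $(r+1,j)$ that $Q$ misses. The resulting set~$Q'$ has exactly one cell in each of the $2m$ tracks of these two rounds.

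Let $(r,j,x)$ and $(r+1,j',x')$ be cells of~$Q'$. Then $x\neq-\infty$ and $x'\neq+\infty$. If one of the two cells is new, then $x=+\infty$ or $x'=-\infty$, so $f_{r,j}(x)>x'$ and the cells are incomparable. Hence $Q'$ is an antichain. Its load is at least $4\cdot 2m+(m+1)>9m$, a contradiction.
\end{proof}

\paragraph*{From chains of cells to runs}
It remains to show that the chains of a good selection behave like the counters of the machine.

\begin{claim}\label{clm:run}
There is a good selection if and only if there is an accepting run.
\end{claim}

\begin{proof}
First take an accepting run, and put $c_0(j)=0$ and $c_{n+1}(j)=L$ for every $j\in[m]$. In each round~$r$ we assign the counters bijectively to the tracks. Counter~$j$ gets track $(r,j)$, with one exception: if $r\in[n]$ and $c_r(i_r)=p_r$, then the counters $i_r$ and~$i'_r$ exchange their tracks. In this case $c_r(i'_r)\neq p'_r$, as the run is accepting.

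In the track of round~$r$ assigned to counter~$j$, we select the cell with position $\langle j,c_r(j)\rangle$. This position is in the range of the track, because the tracks $(r,i_r)$ and $(r,i'_r)$ have range~$Z$. For $r\in[n]$, the position selected in track $(r,i_r)$ is not $r$-marked, by the choice of the assignment. So every selected position is fixed by the map of its track. As $c_r(j)\leq c_{r+1}(j)$, it follows from (O2) that the cells selected for counter~$j$ form a chain. Hence the selection is good.

Now take a good selection and a partition of it into $m$ chains. The $m$ selected cells of a round are pairwise incomparable, so each chain has exactly one cell in every round. By (O2) and $f_{r,j}(x)\geq x$, the positions along a chain do not decrease, and hence neither do the indices of the zones that contain them. Both in round~$0$ and in round $n+1$, each zone contains exactly one selected position. The sum of the zone indices over all chains is therefore the same in these two rounds. It follows that each chain stays in a single zone, and that different chains have different zones. Let $C_j$ be the chain that stays in~$Z_j$.

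Let $r\in[n]$ and $j\in[m]$, and let $(r,j',x)$ be the cell of~$C_j$ in round~$r$. The integer $f_{r,j'}(x)$ is at least~$x$ and at most the position of~$C_j$ in round $r+1$. So it lies in~$Z_j$, and we can define $c_r(j)$ by
\[
\langle j,c_r(j)\rangle=f_{r,j'}(x).
\]
The same two inequalities show that $c_r(j)$ is non-decreasing in~$r$. Thus we have defined a run.

Consider the $r$-th check. For $j\notin\{i_r,i'_r\}$, track $(r,j)$ has range~$Z_j$, so its selected cell belongs to~$C_j$. Hence the selected cell $(r,i_r,x)$ of track $(r,i_r)$ belongs to $C_j$ for some $j\in\{i_r,i'_r\}$. Let $y$ be the unique $r$-marked integer in~$Z_j$. If $x=y$, then $f_{r,i_r}(x)=y+1$, and otherwise $f_{r,i_r}(x)=x$. In both cases $\langle j,c_r(j)\rangle\neq y$. This means that $c_r(i_r)\neq p_r$ or $c_r(i'_r)\neq p'_r$. So the run is accepting.
\end{proof}

By Claims~\ref{clm:atfree}, \ref{clm:selection} and~\ref{clm:run}, the graph~$G$ is AT-free, and it has a $9m$-colouring if and only if there is an accepting run. The new parameter $9m$ depends only on~$m$, so Theorem~\ref{thm:par} follows from Theorem~\ref{thm:nnccm}.
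\end{proof}

\section{Additional Results and Concluding Remarks}\label{sec:con}

We proved that \Col{} is \NP-complete for AT-free graphs and that it is \XNLP-hard when parameterized by the number of colours. The hard graphs arise by hiding edges in $3P_1$-free graphs and in cocomparability graphs, the two standard subclasses on which the problem is easy. We end with some consequences and open problems.

\subsection{Subclasses of AT-Free Graphs}

An independent set~$I$ of a graph~$G$ is \emph{asteroidal} if, for every $v\in I$, all vertices of $I\setminus\{v\}$ lie in the same connected component of $G-N_G[v]$. The \emph{asteroidal number} of~$G$ is the size of a largest asteroidal set. So a graph is AT-free if and only if its asteroidal number is at most~$2$. Theorem~\ref{thm:np} is tight in three respects.

\begin{corollary}\label{cor:dicho}
Let $s\geq 1$. \Col{} is
\begin{enumerate}[(i)]
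\item polynomial-time solvable for $sP_1$-free AT-free graphs if $s\leq 3$, and \NP-complete if $s\geq 4$;
\item polynomial-time solvable for $K_{1,s}$-free AT-free graphs if $s\leq 3$, and \NP-complete if $s\geq 4$;
\item polynomial-time solvable for graphs of asteroidal number at most~$s$ if $s=1$, and \NP-complete if $s\geq 2$.
\end{enumerate}
\end{corollary}

\begin{proof}
A union of three cliques is $4P_1$-free and hence $K_{1,4}$-free, so Theorem~\ref{thm:np} gives all three hardness statements. An optimal colouring of a $3P_1$-free graph corresponds to a maximum matching of its complement, which yields~(i). Every connected $K_{1,3}$-free AT-free graph is $3P_1$-free or a cocomparability graph~\cite{KKM99}; see also~\cite{HK02}. Cocomparability graphs can be coloured optimally in polynomial time~\cite{Go80}, which yields~(ii). Finally, a graph of asteroidal number~$1$ is complete, which yields~(iii).
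\end{proof}

\noindent
Parts (i) and (ii) are first steps towards an analogue of the dichotomies for $H$-free graphs~\cite{KKTW01} and for probe $H$-free graphs~\cite{PRL25}.

\begin{open}
For every graph~$H$, determine the complexity of \Col{} for AT-free graphs that do not contain $H$ as an induced subgraph.
\end{open}

\subsection{Approximation and Parameterized Complexity}

A maximum independent set of an AT-free graph can be found in polynomial time~\cite{BKKM99}. Removing such sets greedily approximates the chromatic number within a factor of $O(\log n)$. Theorem~\ref{thm:np} excludes a polynomial-time approximation scheme unless $\mathsf P=\NP$, which leaves a gap.

\begin{open}
Can the chromatic number of an AT-free graph be approximated within a constant factor in polynomial time?
\end{open}

\noindent
Theorem~\ref{thm:km} places \Col{} for AT-free graphs in $\mathsf{XP}$. We do not know whether Theorem~\ref{thm:par} gives its exact parameterized complexity.

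\begin{open}
Does \Col{} for AT-free graphs, parameterized by the number of colours, belong to \XNLP?
\end{open}

\end{document}
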